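\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\begin{center}
{\LARGE Qudit Dicke state preparation\\[4pt] with an optimal number of gates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every Dicke state of $n$ qudits with $d\le n$ levels can be prepared exactly, deterministically and without ancillas by $\cO(nd+d^2\log^4 d)$ elementary two-level gates. At least $n(d-1)$ gates are necessary when all levels are occupied, so this count is optimal for $d\le n/\log^4 n$. For each fixed $d$, the circuit has optimal size $\cO(n)$ and optimal depth $\cO(\log n)$. If the qudits are stored in qubits, $\cO(n\log^4 d)$ one-qubit and CNOT gates suffice, in depth $\cO(\log d\,\log n+\log^6 d)$ and again without ancillas.
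\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\vec k=(k_0,\ldots,k_{d-1})$ be a vector of nonnegative integers with sum $n$. The qudit Dicke state $\ket{D^n(\vec k)}$ is the normalized sum of all strings of length $n$ in which the symbol $j$ occurs $k_j$ times. For example,
\begin{equation}
\ket{D^3(1,1,1)}=\frac{1}{\sqrt6}\big(\ket{012}+\ket{021}+\ket{102}+\ket{120}+\ket{201}+\ket{210}\big)\,.\nonumber
\end{equation}
These states form a basis of the symmetric subspace of $n$ qudits, and they are the first-quantized Fock states of $n$ bosons in $d$ modes. For $d=2$ we write $\ket{D^m_\kappa}=\ket{D^m(m-\kappa,\kappa)}$.

The preparation of qubit Dicke states is now well understood. Following \cite{BE,YZ,ZYN} and other works, Huang, Zi, He, Ye and Zheng \cite{H} recently gave an exact ancilla-free circuit with optimal size $\cO(n)$ and optimal depth $\cO(\log n)$. Constant depth is possible in models with unbounded fan-out or with measurements, see e.g.\ \cite{GGJ,LCM}.

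Much less is known for $d>2$. The ancilla-free circuit of Nepomechie and Raveh \cite{NR} has size and depth $\cO(n^d)$. For fixed $\vec k$ and $d=3$ they conjectured a pruned version, which is still cubic in $n$ when the $k_j$ are comparable. The circuits of \cite{KGN} need depth $\cO((n/d)^d)$ and a large ancilla, or else $\cO(n^{(d-1)/2})$ repetitions. Liu, Childs and Gottesman \cite{LCG} reach depth $\tilde\cO(\log^3 n)$, or $\tilde\cO(\log n)$ with a small failure probability. Their method uses $\cO(n\log n)$ ancillary qubits, and its size is superlinear in $n$ even for fixed $d$.

The aim of this paper is to remove both the ancillas and the superlinear cost, for all $d$. We prove the following, for every $2\le d\le n$ and every $\vec k$. All implied constants are absolute.
\begin{enumerate}
\item[(I)] On $d$-level qudits, $\ket{D^n(\vec k)}$ can be prepared exactly and without ancillas by two-level gates having at most one control, with
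\begin{equation}
\text{size}=\cO(nd+d^2\log^4d)\,,\qquad \text{depth}=\cO(d\log n+d^2\log^4 d)\,.\label{resI}
\end{equation}
With $\cO(\log n)$ ancillas, size $\cO(nd)$ suffices.
\item[(II)] If each qudit is stored in $q=\lceil\log d\rceil$ qubits, the state can be prepared exactly on these $nq$ qubits by one-qubit and CNOT gates, with
\begin{equation}
\text{size}=\cO(n\log^3d+d\log^4d)\,,\qquad \text{depth}=\cO(\log d\,\log n+\log^6d)\,.\label{resII}
\end{equation}
\item[(III)] If all $k_j\ge1$, any circuit needs at least $n(d-1)$ gates in setting (I), at least $nq$ gates in setting (II), and depth at least $\frac12\log n$ in both, even with ancillas.
\end{enumerate}
The ancilla-free two-level gate count is therefore $\Theta(nd)$ whenever $d\le n/\log^4n$ and all levels are occupied. To our knowledge, linear size was not previously known even for qutrits.

We take two ideas from \cite{H}. The first is that a sign correction followed by a small collective rotation gives a constant overlap with a qubit Dicke state. The second is that symmetric blocks can be compressed to make workspace. The new ingredients are a recursion that doubles the number of levels with a bounded number of collective operations, and ways of making workspace and counting all occupation numbers whose cost stays under control as $d$ grows.

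The paper is organized as follows. Sec.~\ref{sec:gen} fixes the gates and sets up the recursion. Sec.~\ref{sec:d2} treats $d=2$ in a form that can be applied to many pairs of levels at once. Statement (II) is proved in Sec.~\ref{sec:binary}, and statements (I) and (III) in Sec.~\ref{sec:general}. Open questions are collected in Sec.~\ref{sec:discuss}, and an overlap estimate is proved in Appendix~\ref{sec:overlap}.

\section{Generalities}\label{sec:gen}

\subsection{Gates}

A \emph{two-level gate} applies a $2\times2$ unitary to the span of two levels $\ket i,\ket j$ of one qudit, possibly controlled on one other qudit being in a given level. Examples are the NOT gates $X^{(ij)}$ and the $y$-rotations $R^{(ij)}(\theta)$ used in \cite{DW,NR}, where
\begin{equation}
R(\theta)=\begin{pmatrix}\cos(\theta/2)&-\sin(\theta/2)\\ \sin(\theta/2)&\cos(\theta/2)\end{pmatrix}.
\end{equation}
Unlike \cite{NR}, we also allow complex entries.

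All wires start in $\ket0$, any two wires may interact, and global phases are ignored. Logarithms are in base 2. A wire is \emph{clean} if it is in the state $\ket0$. Both gate sets implement every unitary exactly and without ancillas \cite{Bar,Bry}. Hence a fixed unitary on a bounded number of qubits costs $\cO(1)$ gates. Since $d\le n$, we may also assume that $n$ exceeds any fixed constant.

\subsection{A recursion in the number of levels}

We fix the binary digits of the symbols one at a time, much as in a wavelet tree \cite{GGV}. For $r=0,\ldots,q$, set
\begin{equation}
d_r=\min(2^r,d)\,,\qquad k^{(r)}_c=\sum_{j\equiv c\ ({\rm mod}\ 2^r)}k_j\qquad(0\le c<d_r)\,.
\end{equation}
Then $\ket{D^n(\vec k^{(0)})}=\ket0^{\otimes n}$ and $\vec k^{(q)}=\vec k$. \emph{Round} $r$ will map $\ket{D^n(\vec k^{(r-1)})}$ to $\ket{D^n(\vec k^{(r)})}$. For qutrits there are two rounds, for instance
\begin{equation}
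\ket{000}\mapsto\ket{D^3(2,1,0)}\mapsto\ket{D^3(1,1,1)}\,.\nonumber
\end{equation}

Fix $r\ge1$ and put $h=2^{r-1}$. We write a level as $c+hy$, with \emph{class} $0\le c<h$ and bit $y\in\{0,1\}$. Let $m_c=k^{(r-1)}_c$ and $\kappa_c=k^{(r)}_{c+h}$, with $\kappa_c=0$ if $c+h\ge d$. Note that $\sum_cm_c=n$. Grouping strings according to their string of classes $z$ gives
\begin{equation}
\ket{D^n(\vec k^{(r)})}=\binom{n}{m_0,\ldots,m_{h-1}}^{-1/2}\sum_z\ket z\otimes\bigotimes_c\ket{D^{m_c}_{\kappa_c}}_{P_c(z)}\,.\label{split}
\end{equation}
Here $z$ runs over the strings that contain each $c$ exactly $m_c$ times, and $P_c(z)$ is the set of $y$-bits at the positions where $z_i=c$. The input $\ket{D^n(\vec k^{(r-1)})}$ is given by the same formula with every $\kappa_c$ replaced by 0.

Let $N_j$ be the operator that counts the qudits in level $j$. Round $r$ will be built from two kinds of collective operations,
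\begin{equation}
\cR(\vec\theta\,)=\Big(\prod_cR^{(c,c+h)}(\theta_c)\Big)^{\otimes n}\,,\qquad
\Phi(\vec f\,)=\exp\Big(i\sum_cf_c(N_{c+h})\Big)\,,\label{collective}
\end{equation}
where classes with $c+h\ge d$ are omitted. Both leave $z$ unchanged. On $P_c(z)$ they act as $R(\theta_c)^{\otimes m_c}$ and $e^{if_c(N)}$, where $N$ is the Hamming weight. Both also commute with permutations of the qudits. Between these operations, the state is therefore symmetric and satisfies $N_{c+h}\le m_c$.

We call a real function on $\{0,\ldots,m\}$ \emph{sparse} if it is nonzero at no more than $\sqrt m+1$ points.

\subsection{Arithmetic}\label{sec:arith}

We use three standard subroutines. They run equally well on the levels $\ket0,\ket1$ of clean qudits.

\emph{Evaluation.} A Boolean circuit with bounded fan-in and fan-out, size $s$ and depth $t$ can be evaluated, and later undone, with $\cO(s)$ gates and clean qubits in depth $\cO(t)$ \cite{Ben}. Adding one $t$-bit number to another in place takes $\cO(t)$ gates and one clean qubit \cite{Cuc}.

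\emph{Summation.} A binary tree of ripple-carry adders sums $S$ numbers of $t$ bits with size $\cO(St)$ and depth $\cO(t+\log S)$. Indeed, at height $i$ there are at most $\lceil S/2^i\rceil$ adders of length $t+i$, and their $p$th output bits are ready at time $\cO(p+i)$.

\emph{Lookup.} Suppose that a counter holds $N\le m$ in its lowest $s=\lceil\log(m+1)\rceil$ bits, and that $f$ is sparse. For each $v$ with $f(v)\ne0$, we copy these bits, test $N=v$, apply the phase $e^{if(v)}$ to the test bit, and undo the test and the copy. This applies $e^{if(N)}$ with $\cO(s\sqrt m)=\cO(m)$ gates. If copies are made by CNOT trees, any $p$ of the tests can run together on $\cO(ps)$ clean qubits in depth $\cO(s)$. Thus $\cO(s\sqrt m)$ clean qubits give depth $\cO(s)$. More generally, if $W$ exceeds a constant multiple of $s$, then $W$ clean qubits give depth
\begin{equation}
\cO(s+s^2\sqrt m/W)=\cO(s+m/W)\,.\label{lookup}
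\end{equation}
A linear function $f$ needs only $s$ one-qubit gates.

\section{The case $d=2$}\label{sec:d2}

It is shown in \cite{H} that $\ket{D^m_\kappa}$ can be reached by $\cO(1)$ collective rotations and weight-dependent phases. We need this with two refinements: the phase functions must be sparse, and the sequence of operations must have the same pattern for all $m$ and $\kappa$.

Write $\cR(\theta)=R(\theta)^{\otimes m}$. We show in Appendix~\ref{sec:overlap} that there is an absolute constant $\eta>0$ with the following property. For all $0\le\kappa\le m$, there are angles $\theta,\beta$ and a sparse function $g$ such that
\begin{equation}
A=\cR(-\beta)\,e^{ig(N)}\,\cR(\theta)\qquad\text{satisfies}\qquad a:=\big|\bra{D^m_\kappa}A\ket{D^m_0}\big|\ge\eta\,.\label{overlap}
\end{equation}

We amplify this overlap exactly \cite{BHMT}, using Long's phase matching \cite{Long}. Fix once and for all an integer $J$ such that $\alpha=\pi/(4J+2)$ satisfies $\sin\alpha\le\eta$. Define $\varphi$ by $a\sin(\varphi/2)=\sin\alpha$, and set
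\begin{equation}
Q=A\,e^{i\varphi\delta_{N,0}}\,A^{-1}\,e^{i\varphi\delta_{N,\kappa}}\,.
\end{equation}
Then, up to a phase,
\begin{equation}
Q^JA\,\ket{D^m_0}=\ket{D^m_\kappa}\,.\label{word}
\end{equation}

To check this, put $\ket s=A\ket{D^m_0}$, $\ket t=\ket{D^m_\kappa}$ and $x=e^{i\varphi}-1$. On the symmetric subspace, $Q=(1+x\ket s\bra s)(1+x\ket t\bra t)$. The case $a=1$ is clear. Otherwise $Q$ preserves the plane spanned by $\ket s$ and $\ket t$. Since $x^2=-4e^{i\varphi}\sin^2(\varphi/2)$, the restriction $M$ of $e^{-i\varphi}Q$ to this plane has determinant 1 and trace $2\cos2\alpha$. Let $\ket{t^\perp}$ be a unit vector in the plane orthogonal to $\ket t$, and let $u_j=\bra{t^\perp}M^j\ket s/\langle t^\perp|s\rangle$. Direct evaluation and the Cayley--Hamilton theorem give
\begin{equation}
u_0=1\,,\qquad u_1=1-4\sin^2\alpha\,,\qquad u_{j+1}=2\cos(2\alpha)\,u_j-u_{j-1}\,.
\end{equation}
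Hence $u_j=\cos((2j+1)\alpha)/\cos\alpha$, which vanishes at $j=J$. This proves \eqref{word}.

\subsection{Treating all classes at once}

The operator in \eqref{word} is a product of $8J+3$ factors, each a rotation or a sparse phase. The order of the two types does not depend on $m$ or $\kappa$. We may therefore replace each factor by the corresponding operation \eqref{collective}, using in class $c$ the parameters for $(m_c,\kappa_c)$.

For each $z$ in \eqref{split}, the result maps $\bigotimes_c\ket{D^{m_c}_0}$ to $\bigotimes_c\ket{D^{m_c}_{\kappa_c}}$, times a phase that is independent of $z$. We conclude that \emph{round $r$ is carried out exactly by $8J+3$ operations \eqref{collective} with sparse $f_c$, however many classes there are.} It remains to implement these operations on symmetric states without ancillas.

\section{The case $d=2^q$}\label{sec:binary}

In this section each qudit is stored in $q$ qubits. Other values of $d$ are covered by padding $\vec k$ with zeros, so that $2^q\le2n$. Round $r$ involves only the lowest $r$ qubits of each qudit, the highest of these being $y$.

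The rotations in \eqref{collective} have $h$ different angles, so we convert them into phases. Let $V$ be a one-qubit gate with $VZV^\dagger=Y$, so that $R(\theta)=e^{-i\theta/2}\,V\,{\rm diag}(1,e^{i\theta})\,V^\dagger$. Since the class sizes $m_c$ are fixed, we have up to a global phase
\begin{equation}
\cR(\vec\theta\,)=V^{\otimes n}\,\Phi(\vec f\,)\,V^{\dagger\otimes n}\,,\qquad f_c(N)=\theta_cN\,,
\end{equation}
where $V$ acts on the $y$-bits. It therefore suffices to implement $\Phi$ with each $f_c$ sparse or linear.

\subsection{Freeing qubits}\label{sec:freeq}

Consider two qudits in a state that is invariant under their exchange. For $i=1,\ldots,r$, apply a CNOT and a Hadamard gate to their $i$th qubits, so as to map the Bell basis to the computational basis $\ket{u_iv_i}$, with the singlet going to $\ket{11}$. The exchange operator becomes $(-1)^{\sum_iu_iv_i}$. The state is thus supported on strings with $\sum_iu_iv_i$ even.

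Next apply the $r-1$ triple-controlled NOT gates
\begin{equation}
v_1\mapsto v_1\oplus u_1u_iv_i\,,\qquad i=2,\ldots,r\,.
\end{equation}
If $u_1=1$, the new value of $v_1$ is $\sum_iu_iv_i=0$ mod 2. Hence $(u_1,v_1)$ now takes only three values. For three such pairs of qudits, these six qubits take $27\le2^5$ values, so a fixed permutation of the six-qubit basis makes one of them clean. In this way six symmetric qudits yield a clean qubit at a cost of $\cO(r)$ gates.

Divide the $n$ qudits into halves $\cA$ and $\cB$, whose sizes differ by at most one. We obtain circuits $F_\cA$ and $F_\cB$, of size $\cO(nr)$ and depth $\cO(r)$. Each makes $W=\lfloor n/12\rfloor$ fixed qubits of its half clean, provided that this half is symmetric.

\subsection{Counting}\label{sec:countq}

We first count, in a batch of $L\le h$ symbols, the occurrences of each of $L$ consecutive levels $j_0,\ldots,j_0+L-1$, where $j_0\ge h$. We use the familiar device of sorting with markers.

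Form a record $(x,0)$ for each symbol $x$, and a marker $(j,1)$ for each $j=j_0-1,\ldots,j_0+L-1$. Sort them lexicographically. The positions of the markers $(j,1)$ and $(j-1,1)$ now differ by one more than the number of symbols equal to $j$. Attach to each record its position, and sort again, this time by the second entry and then the first. This brings the markers to fixed places, and subtraction gives the counts.

There are sorting networks for $p$ items with $\cO(p\log p)$ comparators and depth $\cO(\log p)$ \cite{AKS}. Our records have $\cO(r)$ bits, so the Boolean circuit for a batch has size $\cO(Lr^2)$ and depth $\cO(r^2)$.

Let $\gamma$ be a small absolute constant, and choose
\begin{equation}
L=\min\big(h,\lfloor\gamma n/r^2\rfloor\big)\,,\qquad S=\big\lfloor\gamma n/(Lr^2)\big\rfloor\,.
\end{equation}
Both are at least 1 for large $n$. Cut the qudits of $\cB$ into batches, and distribute these evenly among $S$ \emph{stations} that work in parallel. Each station receives $\cO(r^2)$ batches. For each batch in turn, it evaluates the above circuit, adds the outputs to $L$ local counters of $\cO(r)$ bits, and undoes the evaluation. For each level we then sum the $S$ local counters and add the result to a global counter of $\lceil\log(n+1)\rceil=\cO(r+\log S)$ bits. Finally we undo everything except this last addition.

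Call the resulting circuit $T_\cB$, and define $T_\cA$ likewise. These circuits have
\begin{equation}
\text{size}=\cO(nr^2)\,,\qquad\text{depth}=\cO(r^4+\log n)\,.\label{tally}
\end{equation}
Including the global counters, they need $\cO(SLr^2)$ clean qubits. If we keep track of $\gamma$, which affects the length of the counters, this number is $\cO(\gamma\log(1/\gamma)\,n)$. We fix $\gamma$ so that it is at most $W/2$.

\subsection{Summarizing}

A half cannot be counted by $T$ while it serves as workspace, so the two halves take turns. A symmetric state is a linear combination of products $\ket{D(\vec u)}_\cA\ket{D(\vec v)}_\cB$. Write $F_\cA\ket{D(\vec u)}=\ket{\chi_u}\ket0$ and $F_\cB\ket{D(\vec v)}=\ket{\chi'_v}\ket0$, where $\ket0$ denotes the $W$ clean qubits. Let $\ket{[\vec v\,]}$ denote those $W$ qubits when the global counters hold the $L$ selected components of $\vec v$. Then
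\begin{align}
\ket{D(\vec u)}\otimes\ket{D(\vec v)}
&\ \xrightarrow{\ T_\cB F_\cA\ }\ \ket{\chi_u}\ket{[\vec v\,]}\otimes\ket{D(\vec v)}\nonumber\\
&\ \xrightarrow{\ {\rm SWAP}\cdot F_\cB\ }\ \ket{\chi_u}\ket0\otimes\ket{\chi'_v}\ket{[\vec v\,]}\label{turns}\\
&\ \xrightarrow{\ T_\cA F_\cA^{-1}\ }\ \ket{D(\vec u)}\otimes\ket{\chi'_v}\ket{[\vec u+\vec v\,]}\,,\nonumber
\end{align}
where SWAP exchanges the two $W$-qubit registers. In the first step we used that all strings in $\ket{D(\vec v)}$ give the same counts, so that $\cB$ remains symmetric.

The counters now hold the $L$ selected numbers $N_{c+h}$, and at least $W/2$ qubits are clean. The lookup for class $c$ runs in depth $\cO(\log n)$ on $\cO(\sqrt{m_c}\log(m_c+1))$ clean qubits. Each of these numbers is $o(n)$, and their sum is $\cO(n)$. The lookups can therefore be done in $\cO(1)$ parallel groups, with $\cO(n)$ gates in all. We then reverse \eqref{turns}. The total cost is again \eqref{tally}.

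The levels $h,\ldots,2h-1$ are covered by $\lceil h/L\rceil=\cO(1+2^rr^2/n)$ intervals of at most $L$ levels. Hence $\Phi$, and with it all of round $r$, has
\begin{equation}
\text{size}=\cO(nr^2+2^rr^4)\,,\qquad\text{depth}=\cO\big((1+2^rr^2/n)(r^4+\log n)\big)\,.
\end{equation}
Summing over $r\le q$, and using $2^q\le2n$ and $2^q(\log n)/n=\cO(q)$, we obtain \eqref{resII}. This proves (II).

\section{General $d$}\label{sec:general}

We now use genuine $d$-level qudits and two-level gates. Round $r$ involves only the lowest $d_r$ levels, and $\lceil\log d_r\rceil=r$. The operation $\cR(\vec\theta\,)$ consists of at most $nd_r/2$ gates in depth at most $d_r/2$, so again only $\Phi$ needs work.

Flipping a bit that is stored inside an occupied qudit is expensive with these gates. To count one level with $\cO(n)$ gates, we instead make entire qudits clean.

\subsection{Freeing qudits}\label{sec:freed}

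A unitary that mixes only two basis states $\ket{x,y}$ and $\ket{x',y'}$ of two qudits costs at most three gates. Indeed, after conjugation by a controlled NOT if necessary, the two states differ in only one qudit, and a single controlled gate suffices. In particular, any permutation of the $d_r^2$ two-qudit basis states costs $\cO(d_r^2)$ gates.

Suppose first that $d_r\ge5$. Put $p=\lfloor d_r/2\rfloor+1$, and note that $p^2\le d_r\lfloor d_r/2\rfloor$. A \emph{cell} consists of $r$ quadruples of qudits, each made of two pairs, together with one extra qudit. On a symmetric state we perform the following steps.
\begin{enumerate}
\item[(i)] In each pair, rotate $(\ket{x,y}+\ket{y,x})/\sqrt2$ to $\ket{x,y}$ for all $x<y$. Then map $\ket{x,y}$, with $x\le y$, to $\ket{t,\delta}$, where $\{x,y\}=\{t,\,t+\delta\bmod d_r\}$ and $0\le\delta<p$. If $\delta=d_r/2$, choose $t<d_r/2$.
\item[(ii)] In each quadruple, map the two differences $\ket{\delta,\delta'}$ to $\ket{\rho,\lambda}$, where $p\delta+\delta'=\rho+d_r\lambda$ and $0\le\rho<d_r$. Then $\lambda<\lfloor d_r/2\rfloor$.
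\item[(iii)] For each quadruple in turn, act on its last qudit and the extra qudit by
\begin{equation}
\ket{\lambda,\zeta}\mapsto\ket{2\lambda+(\zeta\bmod2),\ \lfloor\zeta/2\rfloor}\,.
\end{equation}
\end{enumerate}
Each map of basis states is injective on the states that occur, so it extends to a permutation. After $r$ halvings the extra qudit is clean. The cost is $\cO(rd_r^2)$ gates per cell.

A symmetric state of the cell is a linear combination of products of symmetrized pairs and a basis state of the extra qudit. Each such product is an eigenvector of all the $N_j$, and steps (i)--(iii) map it to a computational basis state.

The eigenvalue of $N_j$ is easily recovered from this basis state. We read the four values in a quadruple into clean qudits in binary, using $\cO(rd_r)$ controlled NOTs. Schoolbook arithmetic of size $\cO(r^2)$ then gives its four original symbols, up to order. The binary digits of the extra symbol are the parities of the last qudits of the $r$ quadruples. We treat the quadruples one after another, and undo each computation after use. The number of $j$'s in a cell can thus be added to a counter of $\cO(r)$ bits with
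\begin{equation}
\cO(r^2d_r)\ \text{gates}\qquad\text{and}\qquad\cO(r^2)\ \text{clean qudits}\,.\label{cell}
\end{equation}

If $d_r\le4$, a cell consists of four qudits. Their symmetric subspace has dimension $\binom{d_r+3}{4}\le d_r^3$. A fixed unitary maps its Dicke basis to computational basis states whose last qudit is clean. Both this unitary and the recovery of $N_j$ cost $\cO(1)$.

\subsection{Counting}\label{sec:countd}

Let $C$ be a large absolute integer, and set
\begin{equation}
G=5C\,d_rr^4\,,\qquad S=\max(1,\lfloor n/G\rfloor)\,.
\end{equation}
Divide the qudits into $S$ groups, each of size between $\min(n,G)$ and $2G$. In each group, choose $Cr^2$ disjoint cells and free one qudit from each. The cells fit, because $Cr^2(4r+1)\le\min(n,G)$ for large $n$. This takes $\cO(SGd_r)$ gates and depth $\cO(rd_r^2)$, and gives $W=CSr^2$ clean qudits.

For each level $j=c+h<d_r$ in turn, we now do the following.
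\begin{enumerate}
\item[(a)] Each group counts its own $j$'s in a local counter of $\cO(r)$ bits. By \eqref{cell}, its cells cost $\cO(r^4d_r)=\cO(G)$ gates. Its other qudits are taken in batches of $r$. One controlled NOT per qudit writes to a clean qudit whether the symbol is $j$. These $r$ bits are summed, the sum is added to the counter, and the sum and the bits are erased. A batch costs $\cO(r)$ gates, so the group costs $\cO(G)$.
\item[(b)] The $S$ local counters are summed, with $\cO(Sr)$ gates in depth $\cO(r+\log S)$.
\item[(c)] The phase $e^{if_c(N_j)}$ is applied by lookup, and steps (b) and (a) are undone.
\end{enumerate}
Steps (a) and (b) need $\cO(S(r^2+\log C))$ clean qudits, with a constant independent of $C$. Since $n\le2SG$, the same bound holds for $\log n$. For large enough $C$, step (c) therefore has at least $W/2$ clean qudits, which is enough for \eqref{lookup}. It takes $\cO(n)$ gates and depth $\cO(\log n+n/W)=\cO(\log n+G)$.

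As $SG\le n+G$, one level costs $\cO(n+G)$ gates in depth $\cO(\log n+G)$. After the last level we undo the freeing of the cells, and $\Phi$ has been applied.

\subsection{Summarizing}

There are fewer than $d_r$ levels to count, so round $r$ has
\begin{equation}
\text{size}=\cO(nd_r+d_r^2r^4)\,,\qquad\text{depth}=\cO(d_r\log n+d_r^2r^4)\,.
\end{equation}
The $d_r$ grow geometrically, with $\sum_rd_r\le3d$. Summing over the rounds gives \eqref{resI}.

If $\cO(\log n)$ ancillas are available, no cells are needed. We use a single group with batches of $\lceil\log n\rceil$ qudits, and perform the lookup tests one at a time. Each level then costs $\cO(n)$ gates, and the total is $\cO(nd)$. This completes the proof of (I).

\subsection{Lower bounds}

Suppose that all $k_j\ge1$. For a given output qudit, consider the set of levels that occur with nonzero probability. It starts as $\{0\}$ and must end with $d$ elements. It is unchanged by gates of which this qudit is not the target. A two-level gate of which it is the target adds at most one element, however many controls it has. Each of the $n$ qudits is thus the target of at least $d-1$ gates.

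In the binary encoding, the levels $2^0,\ldots,2^{q-1}$ are all occupied. Hence each of the $nq$ qubits must be the target of at least one gate.

For the depth we use the usual light-cone argument, as in \cite{YZ}. Let $K=\sum_{j\text{ odd}}k_j$, so that $0<K<n$. Two given symbols are both odd with probability $K(K-1)/(n(n-1))\ne(K/n)^2$. Their parities are therefore correlated, and the backward light cones of the wires that carry them must meet. In depth $t$, the cone of one output meets those of at most $4^t$ outputs. Hence $4^t\ge n$, which proves (III).

\section{Discussion}\label{sec:discuss}

We have reduced the preparation of any qudit Dicke state to $\cO(\log d)$ collective operations, and implemented these within the output register. In place of the $\cO(n^d)$ gates of \cite{NR}, this gives the optimal count $\Theta(nd)$ for $d\le n/\log^4n$, and optimal depth for every fixed $d$. If some levels are empty, the two-level circuit can be run on the occupied levels alone, after one layer of NOT gates. In (I), $d$ may thus be read as the number of occupied levels, which never exceeds $n$.

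Our circuits depend on $\vec k$, like the pruned circuits of \cite{NR}. They do not implement the $\vec k$-independent Dicke operator of that paper, and unlike \cite{LCG} they do not act on superpositions of different $\vec k$. When $d$ is a power of $n$, the depth bound in \cite{LCG} is also smaller than ours, at the price of ancillas. The constants here are large and have not been optimized, so the results should be regarded as asymptotic.

Several questions remain open. We do not know whether the term $d^2\log^4d$ in \eqref{resI} can be removed without ancillas when $d$ is close to $n$. The optimal dependence of the depth on $d$ is also unknown. Finally, the size in \eqref{resII} exceeds the lower bound $nq$ by a factor of up to $\cO(\log^3d)$, and it would be interesting to close this gap.

\appendix

\section{The overlap estimate}\label{sec:overlap}

We prove \eqref{overlap}. The form of $A$, and the plan of combining a second moment with a pointwise bound, are those of \cite{H}, where the pointwise bound comes from Bessel functions. We work directly with a three-term recurrence, and confine the signs to a short window.

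Write $\ket w=\ket{D^m_w}$. If $\kappa\in\{0,m\}$, a single rotation gives $a=1$. Otherwise put $\sigma^2=\kappa(m-\kappa)/m$, and choose $\theta\in(0,\pi)$ with $\sin^2(\theta/2)=\kappa/m$. The amplitudes $a_w=\bra w\cR(\theta)\ket0$ are the square roots of binomial probabilities. Stirling's bounds give
\begin{equation}
a_\kappa^2\ge\frac{e^{-1/6}}{\sqrt{2\pi}\,\sigma}>\frac1{3\sigma}\,.\label{stirling}
\end{equation}
If $\sigma$ is below a large absolute constant $\sigma_0$, we may therefore take $\beta=0$ and $g=0$.

Assume from now on that $\sigma\ge\sigma_0$, and set
\begin{equation}
\beta=\arctan\frac1{\sqrt m}\,,\qquad b_w=\bra w\cR(\beta)\ket\kappa\,,\qquad I=\{w:|w-\kappa|\le0.9\,\sigma\}\,.
\end{equation}
The $b_w$ are real, and $a=|\sum_we^{ig(w)}a_wb_w|$. The window $I$ has between $\sigma$ and $2\sigma\le\sqrt m$ elements. Since $\kappa$ and $m-\kappa$ are at least $\sigma^2$, we have
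\begin{equation}
\frac{w+1}{\kappa}=1+\cO(1/\sigma)\,,\qquad\frac{m-w}{m-\kappa}=1+\cO(1/\sigma)\qquad\text{for }|w-\kappa|\le\sigma\,.\label{slow}
\end{equation}
The ratio $a_{w+1}^2/a_w^2$ is the second of these quantities divided by the first. Together with \eqref{stirling}, this gives
\begin{equation}
a_w=\Omega(\sigma^{-1/2})\qquad(w\in I)\,.\label{alow}
\end{equation}

Let $\mathbb X$ be the sum of the Pauli $X$ operators on all $m$ qubits. Then $\mathbb X\ket w=t_w\ket{w+1}+t_{w-1}\ket{w-1}$, with $t_w=\sqrt{(w+1)(m-w)}$, and
\begin{equation}
\cR(\mp\beta)\,N\,\cR(\pm\beta)=\frac m2+\cos\beta\,\Big(N-\frac m2\Big)\pm\frac{\sin\beta}2\,\mathbb X\,.\label{rotN}
\end{equation}

Take the upper signs in \eqref{rotN}. The mean of the distribution $b_w^2$ differs from $\kappa$ by at most $\frac m2(1-\cos\beta)\le\frac14$. Its variance is $\frac14\sin^2\beta\,(t_\kappa^2+t_{\kappa-1}^2)\le\frac14(2\sigma^2+1)$. Hence $\sum_w(w-\kappa)^2b_w^2\le(\sigma^2+1)/2$, and Markov's inequality gives
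\begin{equation}
\sum_{w\in I}b_w^2\ge1-\frac{\sigma^2+1}{1.62\,\sigma^2}\ge\frac13\,.\label{mass}
\end{equation}

Now take the lower signs. The vector $(b_w)$ is an eigenvector of this operator with eigenvalue $\kappa$, which means that
\begin{equation}
\tau_wb_{w+1}+\tau_{w-1}b_{w-1}=2\xi_wb_w\,,\qquad\tau_w=\frac{t_w}{\sigma\sqrt m}\,,\qquad\xi_w=\frac{w-\mu}{\sigma}\,,
\end{equation}
where $\mu=\frac m2+(\kappa-\frac m2)/\cos\beta$ satisfies $|\mu-\kappa|\le\frac14$. For $w\in I$ we thus have $|\xi_w|\le0.95$. By \eqref{slow}, $\tau_w$ and $\tau_{w-1}$ are $1+\cO(1/\sigma)$, so that
\begin{equation}
b_{w+1}=2\xi_wb_w-b_{w-1}+\cO(1/\sigma)\,(|b_w|+|b_{w-1}|)\,.\label{rec}
\end{equation}

Define $E_w=b_w^2+b_{w-1}^2-2\xi_wb_wb_{w-1}$. For $w\in I$,
\begin{equation}
\tfrac1{20}(b_w^2+b_{w-1}^2)\le E_w\le2(b_w^2+b_{w-1}^2)\,.\label{energy}
\end{equation}
If the error term in \eqref{rec} were absent and $\xi_w$ were constant, $E_w$ would be exactly conserved. Since $\xi_{w+1}-\xi_w=1/\sigma$, it follows from \eqref{rec} and \eqref{energy} that $E_{w+1}=(1+\cO(1/\sigma))E_w$ for $w\in I$.

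As $|I|\le2\sigma$, all the $E_w$ with $w\in I$ agree up to an absolute constant factor. Their sum is at most 4, and $|I|\ge\sigma$, so each of them is $\cO(1/\sigma)$. By \eqref{energy}, $|b_w|=\cO(\sigma^{-1/2})$ on $I$. Combining this with \eqref{alow} and \eqref{mass}, we find
\begin{equation}
\sum_{w\in I}a_w|b_w|\ge\frac{\min_{w\in I}a_w}{\max_{w\in I}|b_w|}\,\sum_{w\in I}b_w^2=\Omega(1)\,.\label{final}
\end{equation}

Finally, set $g=0$ outside $I$. For $w\in I$, choose $g(w)\in\{0,\pi\}$ so that all the terms $e^{ig(w)}a_wb_w$ have a common sign, agreeing with that of $\sum_{w\notin I}a_wb_w$. Then $g$ is sparse, and $a$ is at least the sum in \eqref{final}. This proves \eqref{overlap}.

\end{document}
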